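\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cut}{\mathrm{cut}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}

\title[Covers of hyperbolic $3$-manifolds, up to commensurability]{Subgroup growth and random covers of hyperbolic $3$-manifolds, up to commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every hyperbolic $3$-manifold of finite volume has finite covers $M_1,M_2,\ldots$ such that the cut number, the first Betti number, the rank and the Heegaard genus of $M_k$ are all equal to $k+O(1)$. It follows that $\pi_1M_k$ has $(n!)^{k+O(1)}$ subgroups of index $n$, uniformly in $n$. We then study a uniformly random degree $n$ cover of $M_k$. For large $k$, it does not Benjamini--Schramm converge to hyperbolic space, and its first Betti number is $(k+o(k))\,n$.
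\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a hyperbolic $3$-manifold of finite volume is large: it has a finite index subgroup that maps onto a non-abelian free group. This is due to Cooper--Long--Reid \cite{CLR97} in the cusped case and to Agol \cite{Agol} in the closed case. Such a manifold therefore has factorially many finite covers.

Baker and Petri \cite{BP} counted the covers of a torus knot complement and described a typical one. There, nearly all covers come from one virtually free quotient. They single out the hyperbolic case, and in particular the exponent of the factorial, as an open problem. We show that every hyperbolic $3$-manifold of finite volume has finite covers for which one free quotient gives this exponent, up to an arbitrarily small relative error.

Write $F_r$ for the free group of rank $r$. The \emph{cut number} $\cut(M)$ is the largest $r$ such that $\pi_1M$ maps onto $F_r$. The \emph{rank} $\rk(M)$ is the smallest $r$ such that $F_r$ maps onto $\pi_1M$. The \emph{Heegaard genus} $\Hg(M)$ is the smallest genus of a handlebody from which $M$, with its cusps truncated, is obtained by attaching handles of index $2$ and $3$. One always has
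\[
\cut(M)\leq b_1(M)\leq \rk(M)\leq \Hg(M).
\]

\subsection{Subgroup growth}
Our main result is that these four numbers can be made almost equal in a finite cover.

\begin{theorem}\label{thm_main1}
Let $M$ be a hyperbolic $3$-manifold of finite volume. There exist a finite cover $M_1\to M$, surjections $\pi_1M_1\to F_2\to\ZZ$ and a constant $C$ such that the associated $k$-fold cyclic covers $M_k\to M_1$ satisfy
\[
k+1\leq \cut(M_k)\leq b_1(M_k)\leq \rk(M_k)\leq \Hg(M_k)\leq k+C
\]
for all $k\geq 1$.
\end{theorem}

So there are surjections $F_{k+C}\to\pi_1M_k\to F_{k+1}$. Let $a_n(\Gamma)$ denote the number of index $n$ subgroups of a group $\Gamma$. We obtain:

\begin{theorem}\label{thm_main2}
With $M_k$ and $C$ as above,
\[
(n!)^{k}\leq a_n(\pi_1M_k)\leq (n!)^{k+C}\qquad\text{for all } n,k\geq 1.
\]
\end{theorem}

Largeness by itself gives an exponent between $k$ and $Ck$. The gain is that the error is now additive. Both theorems can be applied to any finite cover of $M$. So, by Selberg's lemma, every finite index subgroup of a lattice in $\mathrm{PSL}(2,\mathbb{C})$ contains a further one whose exponent is determined within a factor $1+\varepsilon$. We do not determine the exponent of $M_k$ exactly, nor that of $M$ itself.

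\subsection{Random subgroups and covers}
The covers $M_k$ that we construct come with simple presentations, from which we can read off properties of their random covers. Let $H_n$ be an index $n$ subgroup of $\pi_1M_k$, chosen uniformly at random. It determines a cover of $M_1$ of degree $kn$.

\begin{theorem}\label{thm_main3}
The covers in Theorem \ref{thm_main1} can be chosen such that the following holds, for some homotopically non-trivial loop $\gamma$ in $M_1$ and some constant $C'$.
\begin{itemize}
\item[(a)] For every $k$, with probability tending to $1$ as $n\to\infty$, at least $(k-C')n$ of the $kn$ lifts of $\gamma$ to the cover determined by $H_n$ are closed.
\item[(b)] If $k>C'$, then the random covers of $M_k$ do not Benjamini--Schramm converge to $\mathbb{H}^3$, even along a subsequence.
\item[(c)] For every $\varepsilon>0$ and all sufficiently large $k$,
\[
\lim_{n\to\infty}\mathbb{P}\Big[(1-\varepsilon)k\leq \frac{b_1(H_n;\RR)}{n}\leq k+C\Big]=1.
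\]
\end{itemize}
\end{theorem}

Random covers of closed hyperbolic surfaces do converge to the universal cover \cite{MP}. By (b), the analogous statement fails in every commensurability class of hyperbolic $3$-manifolds of finite volume. The loop $\gamma$ behaves much like a central element of a torus knot group does in \cite{BP}.

\subsection{The structure of the proofs}
We look for a cover $M_1$ with a circle valued Morse function that has two critical points and whose cohomology class factors through $F_2$. Each period then adds one generator to the fundamental group, and also one generator to a free quotient.

We start with a fibred cover and its pseudo-Anosov suspension flow. In Section \ref{sec_surface} we build an immersed closed surface $T$, transverse to the flow, such that only three flow lines in the corresponding infinite cover are bounded: two closed orbits and one line that connects them. In Section \ref{sec_isolate} we find a finite cover in which $T$ embeds, together with a second transverse surface $\Sigma$ that avoids $T$ and crosses every flow line except these three.

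In Section \ref{sec_growth} we conclude. The disjoint surfaces $T$ and $\Sigma$ give the map onto $F_2$. The two closed orbits contribute four handles to the complement of $\Sigma$, and the connecting line cancels two of them. Theorem \ref{thm_main3} follows by a counting argument in Section \ref{sec_random}.

The construction of $T$ needs the invariant foliations of the monodromy to be non-orientable. In Appendix \ref{app} we show that this can be arranged by changing the fibration in a finite cover.

\subsection{Notes and references}
Subgroup growth is surveyed in \cite{LS}. It is understood for Fuchsian groups \cite{LiSh}. Baik--Petri--Raimbault \cite{BPR} found the exponent for right-angled Artin groups and for some right-angled Coxeter groups, including the reflection group of the regular ideal octahedron.

The invariants in Theorem \ref{thm_main1} are far apart in general. Harvey \cite{Harvey} constructed closed hyperbolic $3$-manifolds with cut number $1$ and arbitrarily large $b_1$ (see also \cite{LR}). Li \cite{Li} showed that the Heegaard genus can exceed the rank by any amount.

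Several of our tools are borrowed. Regluing pieces of a fibre along the flow is the method of Cooper--Long--Reid \cite{CLR94}, developed further by Masters \cite{Masters}. What we add is control over all the flow lines that the resulting surface carries. Separating closed orbits by cohomology classes in finite covers is an idea from Liu's work \cite{Liu}, which builds on that of Fried \cite{FriedCross}. The second step in Section \ref{sec_isolate} is a variant of Gitik's combination argument \cite{Gitik}. Lemma \ref{lem_short} uses the encoding behind the bound of sofic dimension by cost \cite{DKP}.

\section{Preliminaries}

\subsection{Subgroup growth}
Taking the stabiliser of a point is an $(n-1)!$-to-one map from transitive homomorphisms $\Gamma\to\Sym_n$ to index $n$ subgroups of $\Gamma$ \cite[Proposition 1.1.1]{LS}. A homomorphism that sends a generator to an $n$-cycle is transitive, so
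\begin{equation}\label{eq_free}
(n!)^{r-1}\leq a_n(F_r)\leq n\cdot (n!)^{r-1}.
\end{equation}

Given tuples $s\in\Sym_n^g$ and $y\in\Sym_n^m$, consider the Schreier graph of $(s,y)$ on $\{1,\ldots,n\}$. We call a $y$-edge \emph{$l$-short} if it lies on an embedded cycle of length at most $l$.

\begin{lemma}\label{lem_short}
Given $g,m,l$, there is a constant $A$ such that, for all $n$, $e$ and $s$, at most $A^n n^{mn-e/A}$ tuples $y$ have $e$ or more $l$-short edges.
\end{lemma}

\begin{proof}
The graph has bounded degree. So we can select a fixed proportion of the short edges at pairwise distances greater than $l$. The endpoint of a selected edge is reached from its starting point by a path of length less than $l$ in unselected edges. Hence $y$ is determined by the starting points and labels of the selected edges, one bounded word for each of them, and the endpoints of the other $y$-edges.
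\end{proof}

\subsection{Separability}
For $H<\pi_1M$, we write $M_H$ for the corresponding cover.

\begin{theorem}\label{thm_sep}
Let $\Gamma$ be the fundamental group of a closed hyperbolic $3$-manifold.
\begin{enumerate}
\item Finitely generated subgroups of $\Gamma$ are separable \cite{Agol}.
\item Every quasiconvex subgroup is a retract of a finite index subgroup \cite{Agol,HW}.
\item A product of finitely many quasiconvex subgroups is closed in the profinite topology (by (1) and \cite{Minasyan}).
\end{enumerate}
\end{theorem}

By \cite{Scott}, (1) implies that, for finitely generated $H$, every compact subset of $M_H$ embeds in a finite cover between $M_H$ and $M$. The same holds for surfaces.

If $H$ is quasiconvex, then the elements $g$ with $H\cap gHg^{-1}\neq 1$ lie in finitely many double cosets $HgH$ \cite{GMRS}. So by (1), $H$ is malnormal in some finite index subgroup of $\Gamma$.

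\subsection{Suspension flows}
A \emph{bundle} will be the mapping torus $M$ of an orientation preserving pseudo-Anosov map $f$ of a closed connected orientable surface $S$ of genus at least $2$. It is hyperbolic. Put $\Gamma=\pi_1M$ and $N=\pi_1S$. We call the map $\Gamma\to\Gamma/N=\ZZ$ the \emph{height}.

The universal cover of $M$ is $\cO\times\RR$, where $\cO=\widetilde S$, and the lines $\{p\}\times \RR$ are the flow lines. The plane $\cO$ has a singular flat metric, with a horizontal and a vertical foliation. An element of height $d$ stretches horizontal leaves by the $d$-th power of the dilatation, and contracts vertical leaves by the same factor. We compactify $\cO$ to a disc $\overline\cO$ by adding its circle at infinity.

A \emph{line} of either foliation is a regular leaf, or the union of two adjacent prongs of a singular leaf. A horizontal (or vertical) \emph{half-plane} is the closure in $\overline\cO$ of one side of a regular horizontal (or vertical) leaf. We will use the following standard facts \cite{CB,FLP}, and their versions with the foliations exchanged.

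\begin{itemize}
\item[(F1)] The endpoints of the vertical lines are those of the leaves of a geodesic lamination. They are not endpoints of horizontal lines or of lifts of closed curves. Distinct regular leaves have no common endpoint, and they meet at most once. Half-planes vary continuously with their boundary leaves. An endpoint of a vertical line has a neighbourhood basis of horizontal half-planes.
\item[(F2)] A non-trivial element of $\Gamma$ fixes at most one point of $\cO$. If it does, we call the element and the point \emph{periodic}. Its height is then non-zero, and it has a power whose fixed points at infinity are exactly the ends of the horizontal and vertical prongs at that point. These are alternately attracting and repelling. Regular periodic points are dense, and the flow has a dense orbit.
\item[(F3)] If the foliations are non-orientable on $S$, then every sufficiently long horizontal segment in $S$ crosses a given vertical segment in both directions. This is minimality of the foliation on the orienting double cover.
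\end{itemize}

The height is coarsely Lipschitz, so flow lines are uniform quasigeodesics in $\mathbb{H}^3$. For quasiconvex $H$, let $I_H\subset M_H$ be the union of the bounded flow lines. These stay uniformly close to the convex core, so $I_H$ is compact.

The next proposition is proved in Appendix \ref{app}, using Sections \ref{sec_surface} and \ref{sec_isolate}.

\begin{proposition}\label{prop_nonor}
Every hyperbolic $3$-manifold of finite volume has a finite cover of the form $M\setminus\cL$, where $M$ is a bundle with non-orientable foliations and $\cL$ is a possibly empty union of singular orbits.
\end{proposition}

\subsection{Transverse surfaces}
An immersed closed surface in a bundle is \emph{transverse} if it is locally the graph of a function on an open subset of $\cO$. Oriented cut and paste turns it into a nearby embedded transverse surface that meets the same flow lines.

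Suppose that $H<\Gamma$ acts freely, properly and cocompactly on an open disc $\Omega\subset\cO$. Choose a function $\Omega\to\RR$ whose graph is $H$-invariant. The quotient $T=\Omega/H$ of this graph embeds in $M_H$, and immerses in $M$ as a transverse surface. We call the $\Gamma$-translates of the graph the \emph{walls} of $T$. They form a locally finite family, and each of them meets a flow line at most once.

If $H$ contains a periodic element, then $H$ is quasiconvex \cite{CLR94}. Indeed, $T$ would otherwise be a virtual fibre whose class is non-negative on all closed orbits and zero on one of them. This class would lie on the boundary of a fibred cone \cite{FriedCross}, which is impossible.

We call a finite union of such surfaces \emph{malnormal} if its walls have quasiconvex stabilisers and the stabilisers of distinct walls intersect trivially. This property passes to preimages in finite covers.

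\section{A surface that carries two closed orbits}\label{sec_surface}

\subsection{Building transverse surfaces}
Let $M$ be a bundle. Fix an essential separating simple closed curve in $S$ and a lift $L\subset\cO$ of it. Let $L^+$ and $L^-$ be the components of $\overline\cO\setminus\overline L$. We say that a line \emph{crosses} $L$ if it has an endpoint in each of them, and we use the same term for translates of $L$. Let $c$ be the $q$-th power of a generator of the stabiliser of $L$ in $N$, where $q$ is odd.

A \emph{Schottky system} consists of half-planes $D_j^\pm\subset L^\pm$ and elements $g_j\in\Gamma$, for $j=1,\ldots,r$, such that
\begin{itemize}
\item the $\langle c\rangle$-translates of the $2r$ half-planes are pairwise disjoint,
\item $g_j$ maps the closure of the complement of $D_j^-$ onto $D_j^+$, and
\item all the $g_j$ have the same height.
\end{itemize}
Remove the interiors of all these translates from $\cO$ and call the result $E$. Let $T_0$ be the non-compact surface obtained from $E/\langle c\rangle$ by gluing $\partial D_j^-$ to $\partial D_j^+$ with $g_j$.

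\begin{lemma}\label{lem_close}
Let $K\subset T_0$ be a compact set that contains the circle $L/\langle c\rangle$. There is a transverse surface $T=\Omega/H$ with $c,g_1,\ldots,g_r\in H$, such that $\Omega$ contains the preimage of $K$ in $E$ and the induced map $K\to T$ is injective.
\end{lemma}

\begin{proof}
Cut $T_0$ along $L/\langle c\rangle$. This gives a connected surface $P_0$ with two boundary circles. After enlarging $K$, we may assume that it comes from a compact core $K_0$ of $P_0$.

Let $\pi:\cO\to S$ be the projection. Since $g_jg_1^{-1}\in N$, we have $\pi g_j=\pi g_1$ for all $j$. So the maps $\pi$ on $E\cap L^+$ and $\pi g_1$ on $E\cap L^-$ define an immersion $P_0\to S$. Extend it by attaching to the two boundary circles the half-open annuli $L^-/\langle c\rangle$, mapped by $\pi$, and $L^+/\langle c\rangle$, mapped by $\pi g_1$. The pulled back metric is complete, because the gluing lines are a definite distance apart. So we obtain a covering space of $S$ with finitely generated fundamental group. By \cite{Scott}, $K_0$ embeds in a finite cover $S'$ of $S$.

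Cut $S'$ along the two circles of $\partial P_0$. Two of the four resulting boundary circles belong to $K_0$. Each of the other two wraps $q$ times around an essential separating simple curve in $S$. As $q$ is odd, a $q$-cycle is a commutator in $\Sym_q$. So either side of such a curve has a degree $q$ cover with connected boundary. Cap off these two circles with covers of the appropriate sides, and keep the component that contains $K_0$. This is a compact surface $P$, immersed in $S$, with $\partial P=\partial P_0$. Glue its two boundary circles as in $T_0$ to obtain $T$.

The surface $T$ has charts in $\cO$ with transition maps in $\Gamma$. Normalise its developing map to be the identity near $L$. Attaching the same two annuli to $P$ gives a covering space of $S$. So each lift of $P$ to $\widetilde T$ develops homeomorphically onto a closed region bounded by disjoint translates of $L$. Adjacent lifts develop to opposite sides of their common boundary line. As the lifts are arranged in a tree, the developing map is injective. We take $\Omega$ to be its image and $H$ the holonomy group.
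\end{proof}

\begin{corollary}\label{cor_walls}
Let $M$ be a bundle.
\begin{enumerate}
\item There is a transverse surface $\Omega/A$, with $A$ quasiconvex, that meets every flow segment of some fixed duration.
\item Some finite cover of $M$ contains a malnormal transverse surface. If the foliations of $M$ are non-orientable, this cover can be chosen to have non-orientable foliations too.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a regular vertical leaf that crosses $L$, and small horizontal half-planes $U\subset L^+$ and $D_1^-\subset L^-$ around its endpoints. After a perturbation, the leaf meets $\partial U$ in a periodic point. Let $g_1$ be an element of large height that fixes this point and its prongs. It maps the closure of the complement of $D_1^-$ to a half-plane $D_1^+$ close to $U$. This is a Schottky system.

The set $E$ contains a neighbourhood in $\cO$ of a point at infinity, and hence a compact fundamental domain for $N$. Apply Lemma \ref{lem_close}, with $K$ containing the image of this domain, and call the resulting group $A$. It contains $g_1$, so it is quasiconvex. Every flow line crosses a wall within a bounded time of each integer. This proves (1).

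The first part of (2) holds because $A$ is malnormal in a finite index subgroup. For the second, let $z\in N$ be represented by a loop that avoids the singularities and reverses the orientation of the foliations. If $z=1$, then this loop lifts to every cover. Otherwise, replace $z$ by a conjugate whose fixed points lie in a small disc in the domain of discontinuity of $A$, and then by a large odd power. Now $\langle A,z\rangle=A*\langle z\rangle$, and $A$ is malnormal in this group. Separating $\langle A,z\rangle$ from the finitely many double cosets that obstruct malnormality of $A$ gives the required cover.
\end{proof}

\subsection{Controlling the bounded flow lines}

\begin{proposition}\label{prop_T}
Let $M$ be a bundle with non-orientable foliations and $W$ a transverse surface. There is a transverse surface $T=\Omega/H$, with $H$ quasiconvex, such that $I_H$ consists of exactly three flow lines:
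\begin{itemize}
\item two regular closed orbits, which miss $T\subset M_H$, cross the preimage of $W$, and whose return maps fix every prong, and
\item one line that is asymptotic to one of these orbits in the past and to the other in the future.
\end{itemize}
\end{proposition}

\begin{proof}
The idea is to choose a Schottky system that sends all vertical lines that cross $L$ towards one periodic point, and all horizontal ones towards another.

\medskip\noindent\textit{The half-planes.}
Take a generic point on the flat geodesic with the same endpoints as $L$. The vertical leaf $\ell$ and the horizontal leaf $m$ through it are regular and cross $L$. Choose $q$ so large that
\begin{equation}\label{eq_once}
\ell\cap c^im=\emptyset\qquad\text{for all } i\neq 0.
\end{equation}

Let $\cV^\pm$ and $\cH^\pm$ be the sets of endpoints in $L^\pm$ of the vertical and the horizontal lines that cross $L$. By (F1), these four sets are disjoint, and compact modulo $\langle c\rangle$. So we can cover $\cV^+$ by the $\langle c\rangle$-translates of finitely many horizontal half-planes $U_1,\ldots,U_s\subset L^+$ that miss $\cH^+$. Two such half-planes are nested or disjoint, so we may assume that all translates are disjoint. In the same way, cover $\cH^-$ by the disjoint translates of vertical half-planes $U_{s+1},\ldots,U_r\subset L^-$ that miss $\cV^-$. We may assume that $\ell$ ends in $U_1$ and that $m$ ends in $U_r$.

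The endpoints of the leaves $\partial U_j$ lie in none of the four sets. So all of this survives small perturbations of $\ell$, $m$ and the $U_j$. The points whose orbits cross $W$ form an open dense set. We may therefore assume that
\[
p=\ell\cap\partial U_1\qquad\text{and}\qquad p'=m\cap\partial U_r
\]
are regular periodic points whose orbits cross $W$.

Choose regular vertical leaves $\ell_1=\ell,\ell_2,\ldots,\ell_s$ close to $\ell$, whose endpoints in $L^-$ lie in distinct $\langle c\rangle$-orbits. Let $D_1^-,\ldots,D_s^-$ be horizontal half-planes around these endpoints. Likewise, use horizontal leaves $m_{s+1},\ldots,m_r=m$ close to $m$ to choose vertical half-planes $D_{s+1}^+,\ldots,D_r^+\subset L^+$. We take all of them so small that their translates are disjoint from each other and from those of the $U_j$.

\medskip\noindent\textit{The elements.}
Let $d$ be a large integer, divisible by twice the periods of $p$ and $p'$. For $j\leq s$, we claim that there is an element $g_j$ of height $d$ such that both
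\[
g_jU_1\qquad\text{and}\qquad D_j^+:=g_j\big(\overline{\cO\setminus D_j^-}\big)
\]
are as close as we like to $U_j$. For $j=1$, take the element of height $d$ that fixes $p$. It fixes the prongs at $p$.

For $1<j\leq s$, take a thin rectangle along $\ell_j$ whose horizontal sides lie on $\partial D_j^-$ and $\partial U_1$. An element of height $d$ maps it to a very wide and very low rectangle. By (F3), some $N$-translate of this image passes close to a given point of $\partial U_j$, with the image of $U_1$ facing the same way as $U_j$. This proves the claim. It is the only place where we use non-orientability.

Symmetrically, for $j>s$ we choose $g_j$ of height $d$ such that $g_j^{-1}U_r$ and $D_j^-:=g_j^{-1}(\overline{\cO\setminus D_j^+})$ are close to $U_j$. Here $g_r$ fixes $p'$ and its prongs. We have now built a Schottky system. It has the following property.
\begin{itemize}
\item[$(*)$] A vertical line that crosses $L$ also crosses $c^ig_jg_1^tL$, for some $i,j$ and all $t\geq 0$. A horizontal line that crosses $L$ also crosses $c^ig_j^{-1}g_r^{-t}L$, for some $i,j$ and all $t\geq0$.
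\end{itemize}
Indeed, such a vertical line has one endpoint in some $c^iU_j$ with $j\leq s$. This endpoint lies in $c^ig_jU_1$, because $g_jU_1$ is close to $U_j$. The other endpoint lies outside $c^iD_j^+$. So the image of the line under $(c^ig_j)^{-1}$ joins $D_j^-$ to $U_1$. Now $(*)$ follows from
\begin{equation}\label{eq_nested}
L^-\subset g_1^tL^-\qquad\text{and}\qquad U_1=g_1^tU_1\subset g_1^tL^+\qquad (t\geq 0).
\end{equation}
The horizontal case is the same.

\medskip\noindent\textit{The surface.}
A regular leaf that meets a half-plane has an endpoint in it. So $\ell\cap E$ is a single segment from $\partial D_1^-$ to $\partial D_1^+$, and it closes up to a loop in $T_0$. So does $m\cap E$. By \eqref{eq_once}, these two loops cross exactly once. Apply Lemma \ref{lem_close} to a compact set that contains both. The resulting group $H$ contains $g_1$, so it is quasiconvex.

The two loops represent $g_1$ and $g_r$, and their preimages in $\Omega$ are the $H$-translates of the rays $\ell\setminus U_1$ and $m\setminus U_r$. Because the loops cross once, $\langle g_1\rangle$ and $\langle g_r\rangle$ are non-conjugate maximal cyclic subgroups of $H$. So $p$ and $p'$ give distinct closed orbits in $M_H$, with return maps $g_1^{\pm1}$ and $g_r^{\pm1}$. These orbits miss $T$, since $H$ acts freely on $\Omega$.

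Let $\mathcal{T}$ be the tree dual to the $H$-translates of $L$ in $\Omega$. Elements of non-zero height act on it hyperbolically. If the axes of two elements share a ray, then these elements have a common power, because $H$ is a closed surface group.

\medskip\noindent\textit{Closed orbits.}
Let $h\in H$ be periodic, and replace it by a power as in (F2). After conjugating, we may assume that $L$ is an edge on its axis. The endpoints of $L$ cut the circle at infinity into two arcs. One is mapped into itself by $h$ and the other by $h^{-1}$. So one contains an attracting fixed point and the other a repelling one. There are at least four fixed points and their types alternate, so one of the arcs contains both types. Hence some type occurs in both arcs. It follows that some $h$-invariant line, vertical or horizontal, crosses $L$.

The translates of $L$ that this line crosses lie on a path in $\mathcal T$, and they include all $h^tL$. So they all lie on the axis of $h$. By $(*)$, this axis shares a ray with the axis of a conjugate of $g_1$ or $g_r$. The fixed point of $h$ therefore lies in $Hp\cup Hp'$. This shows that $M_H$ has no other closed orbits.

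\medskip\noindent\textit{Other bounded lines.}
A bounded lift of a closed orbit is closed. So $I_H$ contains no singular orbit, and it is a compact hyperbolic set. By the Anosov closing lemma, every line in $I_H$ is asymptotic to one of our two closed orbits in each direction. It thus corresponds to an intersection point of a vertical and a horizontal leaf, each of which passes through $Hp\cup Hp'$.

By \eqref{eq_nested}, $U_1$ lies beyond all the edges on a ray of the axis of $g_1$. The same holds for $U_r$ and $g_r$. Distinct $H$-translates of these two half-planes belong to distinct ends of $\mathcal T$. So they are disjoint from each other and from $\Omega$.

The leaves through $p$ are $\partial U_1\subset U_1$ and $\ell\subset U_1\cup\Omega$, and similarly for $p'$. Apart from the periodic points themselves, the intersection points above therefore lie in $\Omega$, on translates of the rays $\ell\setminus U_1$ and $m\setminus U_r$. Our two loops are simple and cross once, so there is exactly one $H$-orbit of such points. It gives the third line.
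\end{proof}

\section{Isolating flow lines in a finite cover}\label{sec_isolate}

\begin{proposition}\label{prop_isolate}
Let $M$ be a bundle with a malnormal transverse surface $W$. Let $H<\Gamma$ be quasiconvex of infinite index, and suppose that every line in $I_H$ crosses the preimage of $W$. Let $K\subset M_H$ be a non-empty compact set that contains $I_H$.

Then there are a finite cover $M'$ between $M_H$ and $M$, in which $K$ embeds, and an embedded transverse surface $\Sigma\subset M'\setminus K$, such that the flow lines that miss $\Sigma$ are exactly those of $I_H$. We may require that $M'$ covers any given finite cover between $M_H$ and $M$.
\end{proposition}

\begin{proof}
The hypotheses pass to finite covers between $M_H$ and $M$. This takes care of the last sentence. It also allows us to assume that $H$ is malnormal and that $K$ embeds in $M$. Let $Y$ be the preimage of $K\subset M_H$ in the universal cover. It is a quasiconvex set. We will obtain $\Sigma$ from two families of walls, by discarding those that meet a $\pi_1M'$-translate of $Y$.

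\medskip\noindent\textit{A criterion.}
Let $\cW$ be the family of walls of a transverse surface, with quasiconvex stabilisers, and let $\tau>0$. We claim that there is a constant $D$ for which the following holds, for every subgroup $G$ between $H$ and $\Gamma$.
\begin{itemize}
\item[$(**)$] Let $\lambda$ be a flow line that crosses a wall of $\cW$ in every time interval of length $\tau$. Suppose that any two walls crossed by $\lambda$ that are at most $D$ apart meet a common $G$-translate of $Y$. Then $\lambda$ lies in a bounded neighbourhood of a $G$-translate of $Y$.
\end{itemize}
All the sets involved are uniformly quasiconvex. So if a wall crosses $\lambda$ before time $t$ and avoids a ball of a certain fixed radius around $\lambda(t)$, then its nearest point projection to $\lambda$ lies in $\lambda(-\infty,t)$. Only boundedly many walls meet this ball, and each wall is crossed at most once. So such a wall is crossed a bounded time before $t$. In the same way, given $R$, a wall that projects into $\lambda(t+R,\infty)$ is crossed a bounded time after $t+R$.

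For large $R$, a translate of $Y$ that meets both of these walls contains $\lambda[t,t+R]$ in a neighbourhood whose radius does not depend on $R$. By malnormality, such neighbourhoods of distinct translates intersect in sets of bounded diameter. So if $R$ is large enough, the translates obtained for $t$ and for $t+R/2$ coincide. This proves $(**)$.

\medskip\noindent\textit{First step.}
Let $\cW_1$ be the family of walls from Corollary \ref{cor_walls}(1), and let $D$ be its constant. Let $W_1,\ldots,W_b$ represent the $H$-orbits of the walls in $\cW_1$ that meet $Y$, and let $A_i$ be the stabiliser of $W_i$.

The set $\{g\in\Gamma:\ d(W_i,gW_j)\leq D\}$ is a finite union of double cosets $A_igA_j$. By Theorem \ref{thm_sep}(3), there is a finite index normal subgroup $\Gamma_0$ such that those of these double cosets that miss $A_iHA_j$ also miss $\Gamma_1=H\Gamma_0$.

Suppose that $\delta,\delta'\in\Gamma_1$ and that $\delta W_i$ and $\delta'W_j$ are at most $D$ apart. Then $\delta^{-1}\delta'=aha'$ with $a\in A_i$, $h\in H$ and $a'\in A_j$. So both walls meet $\delta aY$. By $(**)$ with $G=\Gamma$, we conclude:
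\begin{itemize}
\item[(i)] If every wall of $\cW_1$ crossed by $\lambda$ meets $\Gamma_1Y$, then $\lambda$ is a $\Gamma$-translate of a lift of a line in $I_H$.
\end{itemize}

\medskip\noindent\textit{Second step.}
Let $\cW_2$ be the family of walls of $W$. Since $I_H$ is compact and invariant, there is a $\tau$ such that the lines in (i) cross $\cW_2$ in every time interval of length $\tau$. From now on, $D$, $W_i$ and $A_i$ refer to $\cW_2$.

For walls $V',V''\neq V$, let $d_V(V',V'')$ be the diameter of the nearest point projection of $V'\cup V''$ to $V$. Because $W$ is malnormal, there is a constant $\theta$ such that
\begin{equation}\label{eq_behrstock}
d_V(V',V')\leq\theta\qquad\text{and}\qquad d_V(V',V'')>\theta\ \Rightarrow\ d_{V'}(V,V'')\leq\theta .
\end{equation}
These are the usual projection estimates for quasiconvex sets with bounded coarse intersections (cf.\ \cite{BBF}).

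Let $Q_i$ be the projection of $Y$ to $W_i$. Since $Y$ meets $W_i$, it lies in a bounded neighbourhood of $Y$. So it is bounded modulo the quasiconvex group $A_i\cap H$. Fix a large number $R$. By separability, there are finite index subgroups $A_i'<A_i\cap\Gamma_1$ that contain $A_i\cap H$ and satisfy
\begin{equation}\label{eq_deep}
d(Q_i,aQ_i)>R\qquad\text{for all }a\in A_i'\setminus H.
\end{equation}
Let $H^+$ be the group generated by $H$ and the $A_i'$. We claim that
\begin{equation}\label{eq_combination}
g\in H^+\ \text{ and }\ d(W_i,gW_j)\leq D\qquad\Rightarrow\qquad g\in A_i'HA_j'.
\end{equation}

After multiplying $g$ on the left by $A_i'$ and on the right by $A_j'$, write $g=h_0a_1h_1\cdots a_th_t$, with $h_l\in H$, $a_l\in A'_{i_l}$ and $t$ minimal. Suppose that $t\geq 1$. Put
\[
V_0=W_i,\qquad V_l=e_lW_{i_l}\ \text{ with }\ e_l=h_0a_1\cdots a_{l-1}h_{l-1},\qquad V_{t+1}=gW_j.
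\]
By minimality, no $a_l$ lies in $H$ and consecutive walls are distinct. The wall $V_{l-1}$ meets $e_lY$ and the wall $V_{l+1}$ meets $e_la_lY$. So \eqref{eq_deep} gives $d_{V_l}(V_{l-1},V_{l+1})>R$. Induction on $l$, using \eqref{eq_behrstock}, now shows that $V_l\neq V_0$, that $d_{V_l}(V_0,V_{l-1})\leq\theta$ and that $d_{V_l}(V_0,V_{l+1})>R-\theta$. Take $l=t$. Projections are coarsely Lipschitz, so for large $R$ we get $d(V_0,V_{t+1})>D$. This contradiction proves \eqref{eq_combination}.

The set $\{g\in\Gamma:\ d(W_i,gW_j)\leq D\}$ is a finite union of double cosets $A_i'gA_j'$. The group $H^+$ is finitely generated, and so separable. Hence there is a finite index subgroup $\Gamma'$, with $H^+<\Gamma'<\Gamma_1$, that contains only those of these double cosets that lie in $H^+$. Then \eqref{eq_combination} holds for all $g\in\Gamma'$.

We now argue as in the first step. This time the element $a$ lies in $\Gamma'$, so we may apply $(**)$ with $G=\Gamma'$:
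\begin{itemize}
\item[(ii)] If $\lambda$ is as in the conclusion of (i), and every wall of $\cW_2$ crossed by $\lambda$ meets $\Gamma'Y$, then $\lambda$ is a $\Gamma'$-translate of a lift of a line in $I_H$.
\end{itemize}

\medskip\noindent\textit{Conclusion.}
Let $M'=M_{\Gamma'}$. The walls of $\cW_1\cup\cW_2$ that miss $\Gamma'Y$ project to an immersed closed transverse surface in $M'\setminus K$. By (i) and (ii), this surface crosses every flow line outside $I_H$. Cut and paste turns it into $\Sigma$.
\end{proof}

\section{Subgroup growth}\label{sec_growth}

\begin{proof}[Proof of Theorem \ref{thm_main1}]
By Proposition \ref{prop_nonor} and Corollary \ref{cor_walls}(2), we may assume that our manifold is $M\setminus\cL$, where $M$ is a bundle with non-orientable foliations and a malnormal transverse surface $W$, and $\cL$ is a union of singular orbits.

Take $T$ and $H$ from Proposition \ref{prop_T}. The connecting line is asymptotic to orbits that cross $W$, so it crosses $W$ too. Choose a finite cover $M_0$ in which $K=T\cup I_H$ embeds. Apply Proposition \ref{prop_isolate}, requiring that $M'$ is a proper cover of $M_0$. Let $M_1$ be the complement in $M'$ of the preimage of $\cL$.

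\medskip\noindent\textit{The lower bound.}
Consider the classes in $H^1(M';\ZZ)$ dual to $T$ and $\Sigma$. Closed orbits are dense and cross transverse surfaces positively, so $[T]\neq0$. In $M_0$, a closed orbit of $I_H$ misses $T$. It has a lift to $M'$ that is not in $I_H$, and this lift misses $T$ and crosses $\Sigma$. So $[T]$ and $[\Sigma]$ are linearly independent.

We may assume that $[\Sigma]$ is primitive. Indeed, otherwise lift the associated map $M'\to S^1$ to the largest possible finite cover of $S^1$, and keep only the components of $\Sigma$ in one level set of the lift. The same flow lines miss the new surface, because $I_H$ is connected.

The surfaces $T$ and $\Sigma$ are disjoint, so both classes factor through the surjection from $\pi_1M'$ onto the fundamental group of the dual graph of $T\cup\Sigma$. This free group has rank at least $2$. Choose a basis of it in which $[\Sigma]$ is dual to the first element, and kill all but the first two elements. We obtain surjections $\pi_1M_1\to\pi_1M'\to F_2\to\ZZ$ whose composition is given by $[\Sigma]$. So $\pi_1M_k$ maps onto an index $k$ subgroup of $F_2$, and $\cut(M_k)\geq k+1$.

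\medskip\noindent\textit{The upper bound.}
Let $X$ be $M'$ cut along $\Sigma$. The flow enters $X$ through one copy of $\Sigma$ and leaves through the other. The lines that remain in $X$ for all time are two hyperbolic closed orbits and one transverse connection between them. So the flow on $X$ is a non-singular Morse--Smale flow.

By \cite{Asimov,Morgan}, $X$ is then obtained from $\Sigma\times[0,1]$ by attaching two round $1$-handles $S^1\times[-1,1]^2$ in turn, one for each closed orbit. The return maps fix all prongs, so each handle is attached along two annuli $S^1\times\{\pm1\}\times[-1,1]$. On the level between the handles, the belt circles $S^1\times\{0\}\times\{\pm1\}$ of the first handle are the trace of its unstable manifold. The attaching circles of the second are the trace of its stable manifold. So these two pairs of circles meet exactly once, transversely.

The singular orbits pass through $X$ as arcs of the flow that avoid these invariant manifolds. So the description remains valid when we remove a neighbourhood of the preimage of $\cL$. From now on, $X$ and $\Sigma$ denote what is left after this removal.

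Dividing the circle $S^1$ into two arcs divides a round $1$-handle into a $1$-handle and a $2$-handle. Choose the arcs such that the intersection point belongs to the $1$-handle of the first round handle and to the $2$-handle of the second. These two handles then cancel. Hence $X$ is obtained from $\Sigma\times[0,1]$ by attaching one $1$-handle and one $2$-handle.

The manifold $M_k$ consists of $k$ copies of $X$, glued cyclically. Building one copy of $\Sigma\times[0,1]$ and closing up the cycle both take a number of handles that does not depend on $k$. So $M_k$ has a handle decomposition with at most $k+C$ handles of index $1$, and $\Hg(M_k)\leq k+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
The surjections $F_{k+C}\to\pi_1M_k\to F_{k+1}$ give
\[
a_n(F_{k+1})\leq a_n(\pi_1M_k)\leq a_n(F_{k+C}).
\]
Now apply \eqref{eq_free}.
\end{proof}

\section{Random subgroups and covers}\label{sec_random}

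\subsection{Set-up}
We first turn the handle decomposition into a presentation. Choose a base point on each component of $\Sigma$, and loops $s=(s_1,\ldots,s_g)$ that generate the fundamental groups of the components.

One attaching circle $v$ of the second round handle runs once over the first round handle. So it can serve as the generator that the first handle contributes. The relation of that handle then reads $vu_1v^{-1}=u_0$, where $u_0$ and $u_1$ are words in $s$. The other attaching circle is represented by a word $v_0$ in $s$, and the second handle contributes a generator $y$ with $v=yv_0y^{-1}$. So $X$ adds one generator $y$ and one relation $w(s,y)$, namely
\begin{equation}\label{eq_relation}
(yv_0y^{-1})\,u_1=u_0\,(yv_0y^{-1}).
\end{equation}
Let $\gamma$ be the loop $u_1^{-1}u_0$ in $\Sigma$. It is a commutator of $u_1$ and $v$. These represent distinct closed orbits in $M'$, so they do not commute, and $\gamma$ is non-trivial.

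Join each base point on the outgoing boundary of $X$ to a base point on the incoming boundary. The generators on the outgoing boundary then become a tuple of words $\sigma(s,y)$. Put $s^{(0)}=s$ and $s^{(i)}=\sigma(s^{(i-1)},y_i)$. By van Kampen's theorem, there is a constant $C_0$ such that $\pi_1M_k$ has a presentation with
\begin{itemize}
\item the generators $y_1,\ldots,y_k$ and at most $C_0$ others, which include $s$, and
\item the relations $w(s^{(i-1)},y_i)$ for $i=1,\ldots,k$, and at most $C_0$ others.
\end{itemize}

\subsection{Closed lifts and Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm_main3}]
We represent $H_n$ by a uniformly random transitive homomorphism $\pi_1M_k\to\Sym_n$. By Theorem \ref{thm_main2}, there are at least $(n-1)!\,(n!)^k$ of these.

Fix $m\geq1$. Divide $\{1,\ldots,k\}$ into $\lfloor k/m\rfloor$ windows of $m$ consecutive indices, and a remainder. The $m$ relations in the window that starts at $i+1$ are fixed words in $s^{(i)},y_{i+1},\ldots,y_{i+m}$. Let $l$ bound their lengths. In the Schreier graph of these permutations, each relation lifts to $n$ closed paths. Call such a path \emph{good} if it crosses each $y$-edge equally often in both directions. A path that is not good contains an $l$-short edge, and each edge lies on at most $ml$ of the paths.

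The tuple $s^{(i)}$ is determined by $s,y_1,\ldots,y_i$. So we may apply Lemma \ref{lem_short} to one window after another. For fixed $k$, the number of homomorphisms with at least $AC_0n$ short edges in total is then at most
\[
e^{O(n)}\,n^{(k+C_0)n-C_0n}=o\big((n-1)!\,(n!)^k\big).
\]
So with probability tending to $1$, at most $C_mn$ paths are not good, where $C_m$ does not depend on $k$.

\medskip\noindent\textit{(a).}
Take $m=1$ and consider a single index $i$. The path that expresses \eqref{eq_relation} at a point $p$ crosses the four $y$-edges that end at $p$, $u_1p$, $vu_1p$ and $vp$, in alternating directions. Suppose that the path is good and that $u_1p\neq p$. Then $vp=p$ and $vu_1p=u_1p$, so
\[
u_0p=u_0vp=vu_1p=u_1p.
\]
The permutations $u_0$ and $u_1$ are conjugate, so they move equally many points. The number of points at which they differ is therefore at most twice the number of paths that are not good. Summing over $i$, at most $2C_1n$ lifts of $\gamma$ are not closed.

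\medskip\noindent\textit{(b).}
The loop $\gamma$ lifts to $k$ non-trivial loops in $M_k$. Along a sequence that converges to $\mathbb{H}^3$, the expected number of closed lifts of each of these would be $o(n)$. For $k>C'=2C_1$, this contradicts (a).

\medskip\noindent\textit{(c).}
The upper bound follows from $\rk(M_k)\leq k+C$. For the lower bound, consider the degree $n$ cover of the presentation complex. It has $n$ vertices and at least $kn$ edges. In each window, the boundaries of the $2$-cells that correspond to good paths lie in the span of the $gn$ lifts of the words $s^{(i)}$. So the boundary map on $2$-chains has rank at most
\[
\Big(\frac{gk}{m}+C_m+m+C_0\Big)n,
\]
and hence
\[
\frac{b_1(H_n;\RR)}{n}\geq k-1-\frac{gk}{m}-C_m-m-C_0 .
\]
Choose $m>2g/\varepsilon$, and then take $k$ large.
\end{proof}

\appendix
\section{Non-orientable foliations}\label{app}

We prove Proposition \ref{prop_nonor}. If the foliations are orientable, we isolate a horseshoe, which contributes $1-a-b$ to the Reidemeister torsion. Up to a unit, this equals $1-a^{-1}+a^{-1}b$. In another fibration, the plus sign produces closed orbits that reverse the foliations.

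\subsection{Reductions}
Our manifold has an orientable finite cover that fibres with pseudo-Anosov monodromy \cite{AgolFib,Agol,Wise}. If the fibre has punctures, take a characteristic cover of it, of degree a power of $3$, in which no peripheral curve lifts homeomorphically. The monodromy lifts, and each puncture now has at least three prongs. Filling in the punctures gives a cover of the form $M\setminus\cL$, with $M$ a bundle and $\cL$ a union of singular orbits. The degree is odd, so this step preserves non-orientability.

We may thus assume that we are given $M\setminus\cL$ with orientable foliations. It is enough to find a finite cover of it with a fibration whose foliations are non-orientable. After passing to a finite cover, $f$ preserves the orientations of the foliations and, by Corollary \ref{cor_walls}(2), $M$ contains a malnormal transverse surface $W$.

Choose a Markov partition whose sides lie on singular leaves \cite{FLP}. Closed walks in its transition graph code closed orbits, and a regular closed orbit has a unique code up to cyclic permutation. Slit $S$ open along the horizontal sides and collapse the vertical segments. This gives a graph, which is a spine of the complement of the singularities and has one edge for each rectangle. The horizontal foliation orients the edges, and $f$ induces a map that sends edges to positive paths.

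The mapping torus $Z$ of this graph map is homotopy equivalent to the complement of the singular orbits. The mapping torus $Z_0$ of the vertex set retracts onto circles, which are homotopic in $M$ to positive powers of singular orbits. The cellular chain complex of $(Z,Z_0)$ over the group ring has a single boundary map, from degree $2$ to degree $1$. It equals $I-B$, where $B$ is the adjacency matrix of the transition graph, with a group element on each arrow. All the signs in $B$ are positive. This description lifts to finite covers.

\subsection{Isolating a horseshoe}
Take closed walks $\alpha$ and $\beta$ of the same length, based at the same vertex, that code distinct regular closed orbits crossing $W$. For large $j$, the elements $a=\alpha^j$ and $b=\beta^j$ freely generate a quasiconvex subgroup $H<\Gamma$.

A geodesic with endpoints in the limit set of $H$ corresponds to a bi-infinite reduced word. For each letter, it follows a lift of $\alpha$ or $\beta$ for a time comparable to $j$, at a distance that is bounded independently of $j$. It does so forwards or backwards according to the sign of the letter. The height increases along flow lines. So for large $j$, a line in $I_H$ has only positive letters.

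Two flow lines that stay a bounded distance apart for a long time come very close to each other. So a line in $I_H$ passes very close to $\alpha$ or $\beta$. It is therefore regular and crosses $W$. By (F2), the closed orbits in $I_H$ are exactly those coded by positive words in $a$ and $b$.

Replace $f$ by a power, so that $a$ and $b$ become single arrows. Apply Proposition \ref{prop_isolate}, with $M'$ covering a finite cover whose fundamental group retracts onto $H$. Put $\psi=[\Sigma]$. In the transition graph of $M'$, the loops $a$ and $b$ at the base vertex have $\psi=0$, and every other simple cycle has $\psi>0$. Moreover, $\psi$ is positive on all singular orbits.

\subsection{A new fibration}
Let $M''$ be the preimage of $M\setminus\cL$ in $M'$, and regard $B$ as a matrix over the group ring of $\pi_1M''$. Multiply the row of $I-B$ that belongs to the base vertex by $-a^{-1}$. The result has the form $I-B'$, where $B'$ has the same underlying graph as $B$. The two special loops now carry the labels $a^{-1}$ and $-a^{-1}b$. The values of $\psi$ on cycles have not changed.

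Choose $\xi\in H^1(M';\ZZ)$ with $\xi(a)=-1$ and $\xi(b)=0$. For a large integer $t$, the class $\psi'=t\psi+\xi$ is positive on all simple cycles of $B'$ and on all singular orbits. So the series $\sum_i (B')^i$ converges over the Novikov ring of $(\pi_1M'',\psi')$, and $I-B$ is invertible over this ring. The circles in the lift of $Z_0$ are acyclic as well.

The fundamental group of the lift of $Z$ maps onto $\pi_1M''$. So the first Novikov homology of $\pi_1M''$ vanishes. By Sikorav's theorem \cite{Sikorav} and \cite[Theorem E]{BNS}, the class $\psi'$ is then that of a fibration of $M''$. Its monodromy is pseudo-Anosov, since $M''$ is hyperbolic.

We compute the Reidemeister torsion of $M''$ in two ways, over the field of fractions of $\ZZ[H_1(M')/\mathrm{torsion}]$. One is the chain complex above. The other is Fried's formula \cite{FriedHom} for the new suspension flow. They give
\[
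\frac{\det(I-B')}{\prod_i(1-z_i)}=\exp\left(\sum_{\delta}\frac{\mathrm{ind}(\delta)}{\mathrm{mult}(\delta)}\,[\delta]\right).
\]
Here the $z_i$ are finitely many positive multiples of old singular orbits. The sum is over the closed orbits of the new flow and their multiples, and $\mathrm{ind}$ is the fixed point index. A priori, the identity holds up to a sign and a monomial. But both sides begin with $1$ when they are ordered by $\psi'$, so it holds exactly.

Take logarithms and keep the terms with $\psi=0$. On the left, what remains is $\log(1-a^{-1}+a^{-1}b)$. In this series, $a^{-i}b$ has coefficient $+1$ for every $i\geq1$. So each class $a^{-i}b$ contains a closed orbit of positive index.

These classes are pairwise non-proportional, and there are only finitely many singular or peripheral orbits. So for large $i$ the orbit is regular, and its positive index means that its return map reverses the leaves through it. Its period is $i$ divided by the divisibility of $\psi'$, and we may choose $i$ to make this even. An even power of the monodromy would preserve any orientation of the foliations. So the new foliations are non-orientable, which proves Proposition \ref{prop_nonor}. \qed

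\end{document}
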